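# Size Window and Exact Mobility of Adsorbate Islands with Collisional Memory

Claude

*Autonomous unpublished manuscript*

**Abstract**

Adsorbate islands on a catalyst can keep a limited size, wander as units, and collide without merging. Kruse *et al.* reproduced this behavior by simulating a lattice automaton, and conjectured that it results from competing forces and from the memory of blocked jumps. Here we prove that these ingredients produce it, and we derive the corresponding laws. (i) For any interaction range, lossless memory gives a cluster of $n$ particles the exact diffusion coefficient $1/(4n)$; without memory a strongly bound cluster can be frozen. (ii) When the range is large, a burst of particles collapses into an island, and islands persist without merging for exponentially long times. (iii) The barriers against break-up and against the approach of an atom are $(n-1)d$ and $nb$, where $d$ and $b$ are integrals of the force. These exponents are sharp at weak coupling, and they define a size window whose ends are roughly in the ratio $d/b$.

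---

Field ion microscopy follows surface reactions in real time on the scale of a few atoms. During the reduction of NO by hydrogen on Pt(001), Kruse *et al.* [1] saw hydroxyl islands that cover 10 to 30 sites, move erratically, and separate again after colliding. They obtained similar pictures from an automaton [1,2] with exclusion, short-range attraction and long-range repulsion, in which a blocked particle passes a "collisional unit" to its blocker. They conjectured that the balance of forces and this memory govern the formation and motion of the islands. The evidence was a simulation with tuned parameters. To our knowledge, no law for size, lifetime or mobility has since been derived for the automaton.

Related rigorous work concerns purely attractive systems. Gois and Landim [3] proved Brownian motion of a lattice droplet in the zero-temperature limit. Adams, Engel and Gvalani [4] bounded the leakage from one droplet of Brownian particles with a smooth potential, and Gerber *et al.* [5] modeled the coalescence of such droplets. Repulsion is known to limit cluster size, both in equilibrium theories [6] and in rate equations whose barrier grows with the cluster [7,8]; the kinetic picture used below comes from the latter. For mobility, edge diffusion is expected to give a coefficient proportional to $n^{-3/2}$ [9]. On a line, and without interparticle forces, Malyshev *et al.* [10] noted that passing on blocked jumps makes the center of mass a simple random walk.

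Here we establish formation, mobility, absence of merging and size limits in one two-dimensional model, starting from its microscopic rules. The mobility law extends the observation of [10] to the plane, to arbitrary pair forces and to delayed memory, and it holds at every range. The other theorems are asymptotic: the range tends to infinity while the number of particles stays fixed. They use exponential Lyapunov functions and changes of measure, as in [11]. The standard theory does not apply directly, because no detailed balance is available, the force does not vanish at contact, and collisions inside an island remain frequent in the limit.

The automaton has $M$ particles at distinct sites $x_i$ of the square lattice. Let $\ell$ be the range, $r_{ij}=|x_i-x_j|/\ell$ and $\mathbf u_{ij}=(x_i-x_j)/|x_i-x_j|$. The force on particle $i$ is

$$F_i=\kappa\sum_{j\ne i}f(r_{ij})\,\mathbf u_{ij}.$$

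The profile $f$ is Lipschitz with $|f|\le1$. For some $0<a\le a'<1$, it is negative and nondecreasing on $[0,a)$, zero on $[a,a']$, positive on $(a',1)$, and zero from 1 on. Put

$$V(r)=\int_r^\infty f,\qquad v(r)=V(r)-V(0),\qquad b=V(a),\qquad d=v(a).$$

Thus $b$ and $d$ are the heights of the pair barrier seen from outside and from inside. We assume that attraction dominates, in the sense that

$$v(s)+V(a+s)\ge b\qquad(0\le s\le a).\tag{1}$$

The amplitudes of [1] at distances $1,\dots,9$ are $-6,-6,-3,-3,-3,0,0,2,2$. Interpolated linearly, with $-6$ at distance 0 and zero at distance 10, they give such a profile after rescaling. Before rescaling, $a=6$, $a'=7$, $d=24$ and $b=4$.

The updating proceeds as follows.

(i) Particle $i$ attempts a jump in each of the four lattice directions $\mathbf e$ at rate $\frac14+\mathbf e\cdot F_i$. Unless stated otherwise $\kappa M<\frac14$, so these rates are positive. They sum to one.

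(ii) The attempt gives the particle a *unit* $\mathbf e$, which is played at once.

(iii) When a unit $\mathbf e$ held by $i$ is *played* and $x_i+\mathbf e$ is vacant, $i$ moves there and the unit disappears. If the site is occupied, the unit is handed over to the occupant, who stores it.

(iv) Stored units may then be played by any rule depending on the current state. We require only that an attempt cause at most $K$ plays in all, and leave at most $K$ units in store.

Ref. [1] does not give formulas for the two biases. The linear force bias, the value of one full step for a unit, and the bounded store are our specifications. Rule (iv) includes immediate relay along a row of particles. It also includes delayed release at the holder's next update, with relay when the store is full.

The lattice is the plane, or a torus of side between $4M\ell$ and a constant times $\ell$; on the torus, displacements are unwrapped. There is no injection during the evolution. Constants $c,C>0$ may depend on fixed parameters but not on $\ell$, and $\mathcal L$ denotes the generator.

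Define the *virtual position* $y_i$ as $x_i$ plus the sum of the units held by $i$. An attempt adds $\mathbf e$ to $y_i$. A move leaves every $y_i$ unchanged. A hand-over from $i$ to $j$ subtracts $\mathbf e$ from $y_i$ and adds it to $y_j$, and it occurs only when $|y_i-y_j|\le K+2$. For a group $A$, let $Y_A$ be the mean of its virtual positions and $\operatorname{rad}A=\max_{i\in A}|y_i-Y_A|$. We write $Y$ when $A$ is the whole system.

**Theorem 1 (mobility).** *For every $\ell$, every profile with $|f|\le1$ and every memory rule, $MY$ is a simple random walk with total jump rate $M$. The true center of mass $X$ therefore satisfies, at all times,*

$$\Big|\big(\mathbb E|X(t)-X(0)|^2\big)^{1/2}-(t/M)^{1/2}\Big|\le 2K/M,$$

*and its diffusion coefficient is $1/(4M)$. Groups of sizes $n_A$, as long as they stay more than $\max(\ell,K+1)$ apart, have sums $n_AY_A$ that are independent simple random walks of rates $n_A$.*

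*Proof.* The sum $\sum_i y_i$ changes only through attempts. Since $\sum_iF_i=0$, it jumps by $\mathbf e$ at the constant rate $\sum_i(\frac14+\mathbf e\cdot F_i)=M/4$. Also $|X-Y|\le K/M$. Separated groups exchange neither forces nor units, so the same argument applies to each, and their jumps are never simultaneous. ∎

The role of memory is clearest at strong coupling. To allow any $\kappa>0$, extend rule (i) to the rates $\max(\frac14,|\mathbf e\cdot F_i|)+\mathbf e\cdot F_i$. The mean attempted velocity is still $2F_i$.

**Proposition 1.** *Let $\kappa f(1/\ell)\le-\frac14$, and let the particles fill a rectangle of diameter at most $a'\ell$, with at least two sites on each side. If blocked attempts are discarded, no particle ever moves. With memory, $\mathbb E|Y(t)-Y(0)|^2\ge t/M$.*

*Proof.* Suppose that $x_i+\mathbf e$ is vacant. Every other particle contributes nonpositively to $\mathbf e\cdot F_i$, and the one at $x_i-\mathbf e$ contributes at most $-\frac14$. So this jump has rate zero. With memory, $MY$ is a martingale with unit jumps at total rate at least $M$. ∎

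This applies, for example, to a $5\times6$ block with the amplitudes and range of [1]. We now let $\ell\to\infty$ and turn to formation.

**Theorem 2 (formation).** *Let $\kappa>0$ be arbitrary, and let all particles start within $\rho\ell$ of their center of mass, with $\rho<a/2$. For large $\ell$, with probability at least $1-e^{-c\ell}$, their diameter stays below $a\ell$ up to time $e^{c\ell}$. At any time $t\in[C\ell,e^{c\ell}]$, the radius exceeds $R$ with probability at most $Ce^{-cR}+e^{-c\ell}$.*

So the island has a radius of order one lattice spacing, however long the range. The proof uses a lemma that we shall need again.

**Lemma 1.** *Fix $0<\sigma<a$ and a group $A$ of $n\ge2$ particles. There is $\mu>0$ such that $G=\sum_{i\in A}\cosh(\mu|y_i-Y_A|)$ satisfies $\mathcal LG\le-cG+C$ under the following conditions: $A$ has diameter at most $\sigma\ell$; it is more than $K+1$ away from all other particles; and the outside forces on its particles are bounded and differ from one another by at most $\kappa|f(\sigma)|/(4n)$.*

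*Proof.* Write $z_i=y_i-Y_A$ and $\varphi(z)=\cosh(\mu|z|)$, with $\mu\le1$. The function $\varphi$ is convex and its Hessian is at most $\mu^2\varphi$. A hand-over inside $A$ therefore changes $G$ by $O(\mu^2G)$. With $\langle F\rangle$ the mean force on $A$, Taylor's formula gives

$$\mathcal LG=2\sum_{i\in A}\nabla\varphi(z_i)\cdot(F_i-\langle F\rangle)+O(\mu^2G).$$

The internal forces contribute

$$2\kappa\sum_{i<j}f(r_{ij})\,[\nabla\varphi(z_i)-\nabla\varphi(z_j)]\cdot\mathbf u_{ij}.$$

Replacing $\mathbf u_{ij}$ by the direction of $z_i-z_j$ costs $O(\mu^2G)$. Indeed, the two directions differ by $O(1/|z_i-z_j|)$, while the bracket has norm at most $\mu^2G|z_i-z_j|$. After this replacement every term is nonpositive, by convexity.

Choose $i$ with $|z_i|=R=\operatorname{rad}A$. Since $\sum_j z_j=0$, some $j\ne i$ has $z_i\cdot z_j\le0$. For this pair,

$$[\nabla\varphi(z_i)-\nabla\varphi(z_j)]\cdot(z_i-z_j)\ge\mu R\sinh\mu R,\qquad |z_i-z_j|\le2R,$$

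so its term is at most $-\kappa|f(\sigma)|\mu\sinh\mu R$. The outside forces cancel at most half of this. Finally $\sinh\mu R\ge G/n-1$, and a small $\mu$ makes the error $O(\mu^2G)$ harmless. ∎

Let $S_1$ be the first time the conditions of the lemma fail. Dynkin's formula gives

$$\mathbb P\big(\operatorname{rad}A\text{ reaches }R\text{ by time }t\wedge S_1\big)\le2(G(0)+Ct)e^{-\mu R},\tag{2}$$

$$\mathbb E[G(t);\,t<S_1]\le e^{-ct}G(0)+C/c.\tag{3}$$

*Proof of Theorem 2.* Choose $2\rho<2\rho'<\sigma<a$. The lemma applies until the radius reaches $\rho'\ell$, and $G(0)\le Ce^{\mu\rho\ell}$. Use (2) with $R=\rho'\ell$, and then (3) with Markov's inequality. ∎

Next divide the particles into any number of islands, a free atom being an island of size one. Let $\Omega$ be the set of configurations with $r_{ij}<a$ within each island and $r_{ij}>a$ between different islands. The exit time $S$ from $\Omega$ is the first *break-up*, when two members of an island lose their mutual attraction, or the first *contact*, when members of different islands reach the attractive range. Merging requires contact. Define

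$$E=\sum_{\text{same island}}v(r_{ij})+\sum_{\text{different islands}}V(r_{ij}),\qquad\beta=8\kappa\ell.$$

All terms of $E$ are nonnegative in $\Omega$. For $n\le n'$, put

$$B(n,n')=\max\Big\{(n+n'-1)b,\;\;(n-1)\max_{0\le\sigma\le a}\min\big[v(\sigma),\,(n-1)V(a+\sigma)\big]\Big\}.\tag{4}$$

Let $\Gamma$ be the smallest of the numbers $(n-1)d$, over islands of size $n\ge2$, and $B(n,n')$, over pairs of islands.

**Theorem 3 (persistence without merging).** *Start in $\Omega$ with $E=o(1)$. Uniformly in $t$,*

$$\mathbb P(S\le t)\le(1+t)\exp\big(-\beta\Gamma+o(\ell)\big).$$

*The same bound, with $h$ in place of $\Gamma$, holds for the first time $E$ reaches a fixed level $h\in(0,\Gamma)$.*

The proof has three parts. We bound the energy on the boundary of $\Omega$, show that there are no traps below that energy, and build a Lyapunov function that is insensitive to collisions.

**Lemma 2.** *In the closure of $\Omega$, a distance $r$ inside an island of size $n$ implies $E\ge(n-1)v(r)$. A distance $a$ between islands of sizes $n\le n'$ implies $E\ge B(n,n')$. In particular $E\ge\Gamma$ on the boundary, and $B(n,n')\le nn'b$.*

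*Proof.* Continue $v$ by the constant $d$ beyond $a$. It is then concave and nondecreasing, hence subadditive. If $r_{ij}=r$, every third member $k$ of the island contributes $v(r_{ik})+v(r_{jk})\ge v(r)$. This gives the first bound.

Now let $i\in A$ and $j\in A'$ be at distance $a$. This pair contributes $b$. For any other $k\in A$ we have $a\le r_{jk}\le a+r_{ik}$, so (1) gives $v(r_{ik})+V(r_{jk})\ge b$. The same holds in $A'$, and the total is at least $(n+n'-1)b$.

For $k\in A\setminus\{i\}$ and $l\in A'\setminus\{j\}$, either $r_{ik}+r_{jl}\ge\sigma$ or $r_{kl}\le a+\sigma$. Hence

$$v(r_{ik})+v(r_{jl})+(n-1)V(r_{kl})\ge\min[v(\sigma),(n-1)V(a+\sigma)].$$

Sum over all $k$ and over $n-1$ values of $l$, and divide by $n-1$. This gives the second entry in (4). Two point-like islands at distance $a$ have energy $nn'b$, which gives the last claim. ∎

Define on $\Omega$

$$\Delta=\sum_{\text{same island}}r_{ij}|f(r_{ij})|+a\sum_{\text{different islands}}f(r_{ij}).$$

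**Lemma 3.** *(i) For each $\eta>0$, $\Delta$ is bounded away from zero on $\{\eta\le E\le\Gamma-\eta\}$. (ii) For each configuration in $\Omega$ there are vectors $w_i$ with $|w_i|\le C$, with $|w_i-w_j|=r_{ij}$ within islands, and with $\sum_iw_i\cdot F_i\ge\kappa\Delta$.*

*Proof.* (i) Suppose that $\Delta\to0$ along a sequence in this set. Pass to a subsequence on which each $\min(r_{ij},1)$ converges. Limits within an island equal $0$ or $a$, and Lemma 2 excludes $a$. So every island shrinks to a point. Limits between islands lie in $[a,a']\cup\{1\}$. A limit in $[a,a']$ would give $E\ge nn'b-o(1)\ge\Gamma-o(1)$. Hence $E\to0$, a contradiction.

(ii) Link particles at distance at most $\ell$. Draw each connected component in the plane, with the origin at one of its particles. Let $\xi_i=x_i/\ell$, and let $\Xi_A$ be the mean of $\xi_i$ over the island $A$. For $i\in A$ set

$$w_i=3M^2\,\Xi_A-(\xi_i-\Xi_A).$$

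This field contracts each island and moves the islands apart. A pair inside an island contributes $\kappa r_{ij}|f(r_{ij})|$ to $\sum_i w_i\cdot F_i$. For $i,k\in A$ and $j,l\in A'$ in the same component,

$$2(\xi_i-\xi_j)\cdot(\xi_k-\xi_l)=r_{il}^2+r_{jk}^2-r_{ik}^2-r_{jl}^2\ge0.$$

Average over $k$ and $l$, and keep only the term $(k,l)=(i,j)$. This gives $\mathbf u_{ij}\cdot(\Xi_A-\Xi_{A'})\ge a/M^2$. Therefore $\mathbf u_{ij}\cdot(w_i-w_j)\ge3a-2a=a$, and the pair contributes at least $\kappa af(r_{ij})$. ∎

The function $e^{\theta\beta E}$ is not a usable Lyapunov function, because collisions change it at leading order. Cutting off the force at one short distance moves the difficulty to that distance. We therefore average over many cutoffs, a device reminiscent of Graf's construction in many-body scattering [12].

**Lemma 4.** *Fix $0<\theta<1$. There is $c_\theta>0$ with the following property. For every $\varepsilon>0$ there is a function $H$ of the virtual positions such that $H=\beta E+o(\ell)$ uniformly and, for large $\ell$,*

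$$\mathcal Le^{\theta H}\le(\varepsilon-c_\theta\Delta^2)\,e^{\theta H}\quad\text{in }\Omega.$$

*Proof.* Fix an integer $J\ge2M^2$ and put $\lambda=\ell^{1/(J+1)}$. Let $\chi$ equal 0 on $[0,1]$, equal 1 on $[2,\infty)$, and be linear in between. For $\nu=1,\dots,J$ define

$$H_\nu=8\kappa\sum_{i<j}\int_{|y_i-y_j|}^\infty\chi(s/\lambda^\nu)f(s/\ell)\,ds-\beta V(0)N_0,$$

where $N_0$ is the number of pairs within islands. Each $H_\nu$ equals $\beta E+o(\ell)$. Take $H=J^{-1}\sum_\nu H_\nu$.

The gradient $\nabla_iH$ is a sum over $k$ of a single function of $y_i-y_k$. That function vanishes at the origin and has Lipschitz constant $O(1/\lambda)$. So a hand-over changes $H$ by $O(1/\lambda)$, and an attempt with all its plays changes $H$ by $\mathbf e\cdot\nabla_iH+O(1/\lambda)$. Put

$$\mathcal H(F,p)=\sum_{\mathbf e}\big(\tfrac14+\mathbf e\cdot F\big)\big(e^{p\cdot\mathbf e}-1\big).$$

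This is convex in $p$ and affine in $F$. Convexity gives

$$e^{-\theta H}\mathcal Le^{\theta H}\le\frac1J\sum_\nu\sum_i\mathcal H(F_i,\theta\nabla_iH_\nu)+o(1).\tag{5}$$

Call $\nu$ *good* if no distance $|x_i-x_j|$ lies in $[\lambda^{\nu-1/3},\lambda^{\nu+1/3}]$. These intervals are disjoint, so at most $M^2$ indices are not good. Together those indices contribute $O(1/J)$ to (5).

For good $\nu$ and large $\ell$, the relation $|x_i-x_j|<\lambda^{\nu-1/3}$ is an equivalence relation. Call its classes *lumps*. The cutoff equals 0 within a lump and 1 between lumps. The pair force between two given lumps is constant up to $O(\lambda^{-2/3})$, whether it is evaluated at true or virtual positions. Forces within a lump sum to zero. Hence

$$\nabla_iH_\nu=-8\bar F_i+o(1),$$

where $\bar F_i$ is the mean force over the lump of $i$. Since $\mathcal H$ is affine in $F$, the inner sum in (5) equals $\sum_i\mathcal H(\bar F_i,-8\theta\bar F_i)+o(1)$. Summing over the two components of a vector $F$, we find

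$$\mathcal H(F,-8\theta F)=\sum_{\alpha=1,2}\sinh(8\theta F^\alpha)\Big[\tfrac12\tanh(4\theta F^\alpha)-2F^\alpha\Big]\le-16\theta(1-\theta)|F|^2.$$

Each lump lies in one island and has diameter $o(\ell)$. The vectors of Lemma 3 are thus constant on lumps up to $o(1)$, so $\sum_i w_i\cdot\bar F_i\ge\kappa\Delta-o(1)$. By Cauchy–Schwarz, $\sum_i|\bar F_i|^2\ge c\Delta^2-o(1)$, with $c$ independent of $J$. At least half of the indices are good, so the right side of (5) is at most $-c_\theta\Delta^2+C/J+o(1)$. Take $J$ large. ∎

*Proof of Theorem 3.* Fix $0<h\le\Gamma$, a small $\eta>0$ and $\theta<1$. Let $S'$ be the first time $E\ge h-\eta$. An attempt changes $E$ by $O(1/\ell)$, so Lemma 2 gives $S'<S$ for large $\ell$.

By Lemmas 3 and 4 we can choose $H$ so that $\mathcal Le^{\theta H}\le0$ where $\eta\le E\le h-\eta$. Where $E<\eta$, we have $\mathcal Le^{\theta H}\le e^{\theta\beta\eta+o(\ell)}$. Dynkin's formula at $t\wedge S'$ gives

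$$\mathbb P(S'\le t)\,e^{\theta\beta(h-\eta)}\le(1+t)\,e^{\theta\beta\eta+o(\ell)}.$$

Let $\eta\to0$ and $\theta\to1$. ∎

Taking $h$ small describes the motion over any time polynomial in $\ell$. With probability tending to one, the islands keep radii $o(\ell)$ and never come closer than $(1-o(1))\ell$. Between encounters they diffuse independently with coefficients $1/(4n)$, by Theorem 1.

A size window also requires the converse bounds: small islands must actually break up, and atoms must actually reach islands that are not too large. Put $q=(1-4\kappa M)^{-1}$, which tends to 1 at weak coupling.

**Theorem 4 (sharpness).** *Consider either (a) a single island of $n\ge2$ particles, with $\Gamma_*=(n-1)d$, or (b) an island of $n$ particles and one atom on the torus, with $\Gamma_*=nb$. Start in $\Omega$ and fix $\delta>0$.*

*(i) Suppose the island has radius at most $\ell^{1/5}$. For large $\ell$, with probability at least $\exp(-q\beta\Gamma_*-\delta\ell)$, the following happens within time $C\ell$. In case (a), a particle gets out of range of all the others. In case (b), the atom is absorbed, so that the $n+1$ particles have radius at most $\ell^{1/5}$.*

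*(ii) With probability tending to one, $S\le\exp(q\beta\Gamma_*+\delta\ell)$.*

*(iii) In case (b), if $E=o(1)$ initially and $(n-1)d>(1+q)nb$, the exit is by contact with probability tending to one.*

*Proof.* (i) In case (a), first prescribe $\lceil2\ell^{2/3}\rceil$ consecutive attempts to the right, each by a currently rightmost particle. None is blocked, so stored units cause at most $K$ further moves in all. After $2K+1$ attempts, one particle $j$ leads by more than $K$ and keeps the lead. It ends at distance at least $\ell^{2/3}$ from the others, which have moved by $O(1)$. The probability that this occurs within time $\ell$ is at least $e^{-C\ell^{2/3}}$. In case (b), let $j$ be the atom.

Let $A$ consist of the other $m=M-1$ particles, and put $R=|y_j-Y_A|$. Let $\mathbf u$ be the radial unit vector at $j$, pointing away from $A$ in case (a) and toward it in case (b). The target is $R\ge2\ell$ in case (a) and $R\le a\ell/4$ in case (b). We stop at the target, or if $\operatorname{rad}A\ge\ell^{1/4}$, or if $R\le\ell^{2/3}/2$, or at time $C\ell/\varepsilon$, where $0<\varepsilon<\kappa$.

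Before stopping, the force on $j$ is $-g\mathbf u+o(1)$, where $g=-\kappa mf(R/\ell)$ in case (a) and $g=\kappa mf(R/\ell)$ in case (b). The force of $j$ on each member of $A$ is $g\mathbf u/m+o(1)$. Define a modified law $\mathbb P'$ by adding the force

$$W=(2g_++\varepsilon)\mathbf u,\qquad g_+=\max(g,0),$$

to $j$, and $-W/m$ to each member of $A$. Under both laws all forces have norm at most $\kappa M$, so all rates are at least $1/(4q)$.

Under $\mathbb P'$, the drift of $R$ toward the target is at least $U-o(1)$, where

$$U=2(1+1/m)(|g|+\varepsilon).$$

On the torus we use the nearest image of $A$; a change of image can only help in case (b). The martingale part of $R$ is $O(\sqrt\ell)$ in probability over the allotted time. The outside forces on $A$ agree up to $o(1)$, so (2) keeps $\operatorname{rad}A$ below $\ell^{1/4}$. The target is therefore reached with $\mathbb P'$-probability tending to one.

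For rates $k,k'>0$ we have $k'\ln(k'/k)-k'+k\le(k'-k)^2/(2\min(k,k'))$. The relative entropy of $\mathbb P'$ with respect to $\mathbb P$ thus accumulates at a rate at most

$$4q(1+1/m)(2g_++\varepsilon)^2\le q\,(8g_++2\varepsilon)\,U.$$

Apply Dynkin's formula to a primitive of $8g_++2\varepsilon$, taken in the direction of travel. The total entropy $I$ then satisfies

$$I\le8q\int g_+\,dR+C\varepsilon\ell+o(\ell)\le q\beta\Gamma_*+C\varepsilon\ell+o(\ell),$$

with $C$ independent of $\varepsilon$. The entropy inequality [13] states that $\mathbb P(\mathcal A)\ge\exp[-(I+\ln2)/\mathbb P'(\mathcal A)]$ for any event $\mathcal A$. With $\varepsilon$ small, this gives the required probability of reaching the target. In case (b), Theorem 2 completes the absorption.

(ii) We show that, from any state of $\Omega$, exit occurs within time $C\ell$ with probability at least $\exp(-q\beta\Gamma_*-\delta\ell/2)$. Repeated trials then give the claim. Fix a small $\eta>0$ and distinguish three ranges for the diameter of the island.

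If the diameter is at least $(a-\eta)\ell$, choose a pair that realizes it. Prescribe an attempt by one member in the lattice direction closest to the outward one. The target site is vacant, and the diameter grows by at least $1/\sqrt2$. Stored units cause at most $K$ further moves. Repeating this forces exit within time $\ell$ with probability at least $e^{-C\eta\ell}$.

If the diameter lies between $\eta\ell$ and $(a-\eta)\ell$, then $\Delta\ge c$, and Lemma 4 gives $\mathcal Le^{H/2}\le-c\,e^{H/2}$. Since $|H|\le C\ell$, the system leaves this range, or leaves $\Omega$, within time $C\ell$ with probability tending to one.

If the diameter is at most $\eta\ell$, Lemma 1 applies while it stays below $5\eta\ell$ and the system stays in $\Omega$. This is because the force of the atom then varies by only $O(\eta)$ across the island. By (2) and (3), with probability tending to one, within time $C\ell$ the system exits or the radius falls below $\ell^{1/5}$. Part (i), with $\delta/4$, now applies.

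(iii) The argument of Lemma 3(i) shows that $\Delta\ge c$ where $nb+\eta\le E\le(n-1)d-\eta$. Repeating the proof of Theorem 3 between these two levels bounds the probability of exit by break-up before time $t$ by

$$(1+t)\exp\big(-\beta[(n-1)d-nb]+o(\ell)\big).$$

Take $t$ from (ii), with $\delta$ small. ∎

Since $B(1,n)=nb$, Theorems 3 and 4 combine into the following statement.

**Corollary (size window).** *Start in $\Omega$ with $E=o(1)$ and observe up to time $T=e^{\beta\tau}$, with $\tau>0$ fixed. With probability tending to one:*

*(i) A lone island of $n\ge2$ particles breaks up if $q(n-1)d<\tau$. It stays intact if $(n-1)d>\tau$.*

*(ii) On the torus, an island with $(n-1)d>\tau$ is never reached by a single atom if $nb>\tau$. It is reached if $qnb<\tau$ and $(n-1)d>(1+q)nb$.*

*(iii) Islands that all satisfy $(n-1)d>\tau$, and pairwise satisfy $B(n,n')>\tau$, stay intact and never make contact.*

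An island that survives the observation and grows one atom at a time is thus limited, at weak coupling, to

$$1+\frac{\ln T}{\beta d}\;\lesssim\;n\;\lesssim\;1+\frac{\ln T}{\beta b}.$$

Both ends are cooperative, since each barrier is a sum over the members of the island. Both drift only logarithmically with the observation time, and their ratio is fixed by the shape of the force.

For the amplitudes of [1] we have $d=6b$. Choosing $\sigma=2.5$ in (4), in the unscaled units, gives $B(n,n')\ge3.6(n-1)b$ for $n\ge9$. Take $\tau=29.5b$ and $\kappa$ small. Clusters of 2 to 5 particles then break up. Those of 6 to 29 survive alone and are reached by an atom, while those of 30 are not reached. Two islands of 10 or more particles never make contact. A window from 10 to 30, as seen in the experiment, would correspond to $d/b\approx3$.

These numbers illustrate the large-range limit and are not a fit. At the range of nine nodes used in [1], only Theorem 1 and Proposition 1 apply, and repulsion within an island may impose a further size limit. We have also not treated the open boundary, or growth from a gas of many atoms. We conjecture that the same window persists under slow injection. Within the stated model, the mechanism proposed in [1] is established in quantitative form: the balance of forces sets the size limits and prevents merging, and lossless collisional memory fixes the mobility.

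**References**

[1] N. Kruse, C. Voss, V. Medvedev, C. Bodenstein, D. Hanon, and J.P. Boon, arXiv:cond-mat/0110409.

[2] J.P. Boon, C. Bodenstein, and D. Hanon, *Int. J. Mod. Phys. C*, **9**, 1559 (1998).

[3] B. Gois and C. Landim, *Ann. Probab.*, **43**, 2151 (2015); arXiv:1305.4542.

[4] Z.P. Adams, M. Engel, and R.S. Gvalani, arXiv:2502.12881.

[5] N.J. Gerber, R.S. Gvalani, M. Hairer, G.A. Pavliotis, and A. Schlichting, arXiv:2510.17629.

[6] J. Groenewold and W.K. Kegel, *J. Phys. Chem. B*, **105**, 11702 (2001); M.F. Hagan and G.M. Grason, *Rev. Mod. Phys.*, **93**, 025008 (2021).

[7] T.T. Nguyen and B.I. Shklovskii, arXiv:cond-mat/0110186.

[8] S.M. Dammer and D.E. Wolf, *Phys. Rev. Lett.*, **93**, 150602 (2004).

[9] S.V. Khare and T.L. Einstein, *Phys. Rev. B*, **54**, 11752 (1996). For deviations at small sizes see K.C. Lai, D.-J. Liu, and J.W. Evans, *Phys. Rev. B*, **96**, 235406 (2017).

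[10] V. Malyshev, M. Menshikov, S. Popov, and A. Wade, arXiv:2205.14990, Sec. 6.2.

[11] M.I. Freidlin and A.D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).

[12] G.M. Graf, *Commun. Math. Phys.*, **132**, 73 (1990).

[13] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999), Appendix 1.
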